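\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{THM}{Theorem}
\newtheorem{EXAMPLE}[THM]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The Permutahedron and Its Isoperimetric Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graph of the permutahedron is the Cayley graph of the symmetric group $S_n$ generated by the simple transpositions. Its edge-isoperimetric constant measures how cheaply a set of permutations can be cut off from the rest. We prove that this constant is exactly $2/n$ and that the bisection width is exactly $(n-1)!$ for every $n\geq 2$. We also describe all sets that attain these values.
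\end{abstract}

\maketitle

\section{Introduction}

This paper determines the edge-isoperimetric constant and the minimum bisections of the permutahedron. We view the permutahedron as a graph $\Pi_n$ whose vertices are the permutations $w=w(1)w(2)\cdots w(n)$ of $[n]=\{1,\ldots,n\}$. Two permutations are adjacent when they differ by exchanging two neighboring entries. The same graph is the Hasse diagram of the weak order, the chamber graph of the braid arrangement, and the bubble-sort network.

The edge boundary $\partial A$ of a set $A\subseteq S_n$ consists of the edges with exactly one endpoint in $A$. The edge-isoperimetric constant, or Cheeger constant, is
\[
i(\Pi_n)=\min\left\{ |\partial A|/|A| \;:\; 0<|A|\leq n!/2\right\},
\]
and the bisection width is the least value of $|\partial A|$ when $|A|=n!/2$. For the hypercube both numbers follow from Harper's solution of the edge-isoperimetric problem, which asks for the smallest boundary at each size \cite{H}.

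Far less is known about $\Pi_n$. Its isoperimetric problem appears as an open problem in Harper's monograph \cite{H} and was taken up by Collares, Doolittle, and Erde in their study of percolation \cite{CDE}. They proved $i(\Pi_n)=\Omega(1/n^2)$ from Bacher's computation of the spectral gap \cite{B} and gave an example showing $i(\Pi_n)=O(1/n)$. Stacho and Vr\v{t}o bounded the bisection widths of Cayley graphs generated by transpositions \cite{SV}, and Marc recently studied edge boundaries in chamber graphs of hyperplane arrangements \cite{M}. The standard method of canonical paths \cite{JS} gives the order of magnitude $1/n$, but Example~\ref{ex: paths} shows that no choice of paths gives the exact constant once $n\geq 5$.

In this paper we find the exact constant and all extremal sets. Fix $a\in[n]$ and a family $\mathcal U$ of subsets of $[n]\setminus\{a\}$ that is closed under taking supersets, is nonempty, and does not contain $\emptyset$. We call
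\[
\{w\in S_n : \text{the set of entries to the left of $a$ in $w$ belongs to $\mathcal U$}\}
\]
a \emph{threshold set}. For instance, the permutations in which $b$ precedes $a$ form a threshold set of size $n!/2$, which we call a halfspace.

\begin{THM}\label{THM1}
Let $n\geq 2$. Every $A\subseteq S_n$ satisfies
\[
|\partial A|\geq \frac{4\,|A|\,(n!-|A|)}{n\cdot n!}.
\]
The edge-isoperimetric constant of $\Pi_n$ is $2/n$ and its bisection width is $(n-1)!$. Either minimum is attained by $A$ if and only if $|A|=n!/2$ and $A$ or its complement is a threshold set.
\end{THM}

We deduce this from a finer inequality that records where in the word each exchange takes place. Let $E_i$ be the number of edges of $\partial A$ that exchange positions $i$ and $i+1$. We prove that every nonempty proper subset $A$ satisfies
\begin{equation}\label{eq: harmonic}
\frac{1}{\sum_i (n-i)E_i}+\frac{1}{\sum_i iE_i}\;\leq\;\frac{1}{|A|}+\frac{1}{n!-|A|}.
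\end{equation}
Every threshold set, whatever its size, gives equality in \eqref{eq: harmonic}.

\begin{EXAMPLE}
Let $n=4$. Up to renaming the entries there are two threshold sets of size $12$.
\begin{center}
\begin{tabular}{c|c|c|c}
$a$ & $\mathcal U$ & description & $(E_1,E_2,E_3)$\\ \hline
$4$ & $1,\,12,\,13,\,123$ & $1$ precedes $4$ & $(2,2,2)$\\
$4$ & $12,\,13,\,23,\,123$ & $4$ is in position $3$ or $4$ & $(0,6,0)$
\end{tabular}
\end{center}
By Theorem~\ref{THM1} the truncated octahedron $\Pi_4$ has ten minimum bisections, six of the first kind and four of the second.
\end{EXAMPLE}

Our proof is elementary. We cut a set into slices according to the last entry and argue by induction, as in the martingale method of Lee and Yau \cite{LY}. Treating the slices separately loses too much. We recover the loss by exchanging the last two entries, which shows that two slices of different densities force additional boundary edges.

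Section~\ref{section: background} introduces the slices and two weighted counts of the boundary. Section~\ref{section: densities} relates these counts to the densities of the slices. In Section~\ref{section: outline} we state three inequalities, prove a range of the first, and derive Theorem~\ref{THM1} assuming the inductive step for the other two. That step is carried out in Sections~\ref{section: second} and~\ref{section: third}. Section~\ref{section: questions} contains two open questions.

\section{Background on the permutahedron and its slices}\label{section: background}

Here we fix notation and describe how a boundary decomposes over the cosets of $S_{n-1}$.

Let $s_i=(i,i+1)$, so that $ws_i$ is obtained from $w$ by exchanging positions $i$ and $i+1$. We say the edge $\{w,ws_i\}$ has type $i$. For a real number $x$ we write $x_+=\max(x,0)$.

\begin{defn}[Density and boundary weights]
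For $A\subseteq S_n$ set
\[
\mu=\frac{|A|}{n!},\qquad \nu=1-\mu,\qquad L=\frac{1}{n!}\sum_{i=1}^{n-1}(n-i)E_i,\qquad R=\frac{1}{n!}\sum_{i=1}^{n-1} iE_i.
\]
We call $\mu$ the density of $A$. Note that $L+R=|\partial A|/(n-1)!$.
\end{defn}

\begin{rem}\label{rem: symmetry}
Replacing $A$ by its complement exchanges $\mu$ with $\nu$ and preserves $L$ and $R$. Reversing every word in $A$ turns edges of type $i$ into edges of type $n-i$, so it preserves $\mu$ and exchanges $L$ with $R$. Since $\Pi_n$ is connected, $L$ and $R$ are positive when $0<\mu<1$.
\end{rem}

\begin{lem}\label{lem: threshold}
A threshold set has $L=\mu$ and $R=\nu$. In particular it has $(n-1)!$ boundary edges.
\end{lem}

\begin{proof}
Only edges that move $a$ can lie in the boundary. These edges form $(n-1)!$ disjoint paths along which $a$ travels from position $1$ to position $n$. Each path contains exactly one boundary edge. If that edge has type $i$ then the path has $n-i$ vertices inside the set and $i$ vertices outside it. Now sum over the paths.
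\end{proof}

For $n\geq 2$ every $w\in S_n$ factors uniquely as $w=(s_js_{j+1}\cdots s_{n-1})w'$ with $w'\in S_{n-1}$, where $j=w(n)$ and the string is empty if $j=n$. This is the first step of the canonical factorization into increasing strings \cite[Section 2.4]{BB}.

\begin{defn}[Slices]
Let $A\subseteq S_n$. For $j\in[n]$ let $p_j$ be the proportion of permutations with $w(n)=j$ that lie in $A$, and let $q_j=1-p_j$. When $n\geq 2$ the $j^{th}$ slice of $A$ is
\[
A_j=\{w'\in S_{n-1} : (s_j\cdots s_{n-1})w'\in A\}
\]
and its boundary weights are denoted $L_j$ and $R_j$. For $k\neq j$ let $p_{jk}$ be the proportion of permutations with $w(n)=j$ and $w(n-1)=k$ that lie in $A$. Finally set $\kappa=E_{n-1}/(n-2)!$.
\end{defn}

Thus $A_j$ has density $p_j$, and the numbers $p_{jk}$ with $k\neq j$ play the same role for $A_j$ as the numbers $p_j$ do for $A$. In particular $\sum_j p_j=n\mu$ and $\sum_{k\neq j}p_{jk}=(n-1)p_j$.

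\begin{example}
The square face $A=\{1234,2134,1243,2143\}$ has $\mu=1/6$ and $L=R=1/3$, while $\kappa=0$. The slices $A_1$ and $A_2$ are empty. The slices $A_3=A_4=\{123,213\}$ have $p_j=L_j=1/3$ and $R_j=2/3$.
\end{example}

\begin{lem}\label{lem: recursion}
Let $n\geq 2$. Then $\kappa\geq\sum_{j<k}|p_{jk}-p_{kj}|$, and for every real number $\lambda$
\[
(n-1)(L+\lambda R)=\sum_{j=1}^n(L_j+\lambda R_j)+\lambda\kappa+(1-\lambda)R.
\]
\end{lem}

\begin{proof}
The edges of type $n-1$ match the $(n-2)!$ permutations ending in $kj$ with those ending in $jk$. (In terms of strings this is the rule
\[
(s_j\cdots s_{n-1})(s_{k-1}\cdots s_{n-2})\,s_{n-1}=(s_k\cdots s_{n-1})(s_j\cdots s_{n-2})\qquad (j<k),
\]
a case of \cite[Lemma 4.1]{PT}.) At least $(n-2)!\,|p_{jk}-p_{kj}|$ edges of this matching lie in $\partial A$, which proves the first claim.

For $i\leq n-2$ the boundary edges of type $i$ are exactly those of the slices. Hence $nL=\sum_j L_j+(L+R)$ and $nR=\sum_j R_j+\kappa$. The second claim is a linear combination of these identities.
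\end{proof}

\section{Slice densities and combinatorial results about the boundary}\label{section: densities}

We first show that $R$ controls how unevenly a set is spread over its slices. Applying this inside each slice then lets us compare slices with one another.

\begin{lem}\label{lem: deviation}
For $A\subseteq S_n$ let $\Delta=\sum_j(p_j-\mu)_+=\sum_j(\mu-p_j)_+$. Then $\Delta\leq R$. If $0<\mu<1$ and $p_a-\mu=R$ for some $a$, then $A$ is a threshold set.
\end{lem}

\begin{proof}
Fix $K\subseteq[n]$ and let $N_i$ be the number of $w\in A$ with $w(i)\in K$. The map $w\mapsto ws_i$ shows that
\[
N_{i+1}-N_i\leq\#\{w\in A: ws_i\notin A,\ w(i+1)\in K\}\leq E_i.
\]
Since $\sum_iN_i=|K||A|$ we obtain
\[
n!\sum_{k\in K}(p_k-\mu)=nN_n-\sum_{i=1}^nN_i=\sum_{i=1}^{n-1}i(N_{i+1}-N_i)\leq n!\,R.
\]
Taking $K=\{k:p_k>\mu\}$ gives $\Delta\leq R$.

If equality holds for $K=\{a\}$ then every edge leaving $A$ moves $a$ to the left. The edges that do not move $a$ connect all permutations having the same set of entries to the left of $a$, so membership in $A$ depends only on that set. Any missing element can be added to that set by moving $a$ to the right, and such a move never leaves $A$. So $A$ is a threshold set.
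\end{proof}

For the rest of this section assume $n\geq 2$ and $0<\mu<1$.

\begin{defn}[Low and high slices]
Let $J=\{j:p_j\leq\mu\}$ and $K=\{k:p_k>\mu\}$ index the low and the high slices. For $j\in J$ and $k\in K$ set
\[
x_j=1-\frac{p_j}{\mu},\quad \omega_j=\frac{x_j}{q_j}=1-\frac{p_j\nu}{q_j\mu},\qquad
x_k=1-\frac{q_k}{\nu},\quad \omega_k=\frac{x_k}{p_k}=1-\frac{q_k\mu}{p_k\nu}.
\]
\end{defn}

All of these numbers lie in $[0,1]$. Moreover $\sum_Jx_j=\Delta/\mu$ and $\sum_Kx_k=\Delta/\nu$.

\begin{lem}[Exchange inequality]\label{lem: exchange}
For any numbers $\phi_k\in[0,1]$ we have
\[
\kappa+\sum_{j\in J}\omega_jR_j+\sum_{k\in K}\phi_k\omega_kR_k\geq\frac{\Delta}{\mu}\sum_{k\in K}\phi_kx_k.
\]
The inequality is strict if every $\phi_k=1$, if $\Delta>0$, and if no slice has density $0$ or $1$.
\end{lem}

\begin{proof}
Let $j\in J$ with $x_j>0$ and let $k\in K$. We have $q_k=(1-x_k)\nu\leq(1-x_k)q_j$ and $p_j=(1-x_j)\mu\leq(1-x_j)p_k$. Therefore $p_k-p_j\geq\max(x_kq_j,\,x_jp_k)$, and
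\[
\theta_{jk}:=\frac{\phi_kx_jx_k}{p_k-p_j}\leq\min(\omega_j,\ \phi_k\omega_k)\leq 1.
\]
Multiply the identity
\[
p_k-p_j=(p_{kj}-p_{jk})+(p_{jk}-p_j)+(p_k-p_{kj})
\]
by $\theta_{jk}$ and sum over all such pairs. The left side sums to $(\Delta/\mu)\sum_K\phi_kx_k$. The first terms on the right sum to at most $\kappa$ by Lemma~\ref{lem: recursion}. Lemma~\ref{lem: deviation} applied to the slices gives $\sum_k(p_{jk}-p_j)_+\leq R_j$ and $\sum_j(p_k-p_{kj})_+\leq R_k$. This bounds the other two sums by $\sum_J\omega_jR_j$ and $\sum_K\phi_k\omega_kR_k$.

Under the three additional assumptions $x_j,x_k<1$, so $\theta_{jk}<\min(\omega_j,\omega_k)$ for every pair. We may then multiply all the $\theta_{jk}$ by a common constant greater than $1$ and repeat the argument. The right side of the inequality is positive, so the inequality is strict.
\end{proof}

We also need a version that compares the low slices with a single slice.

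\begin{lem}\label{lem: star}
For each $a\in[n]$ we have $\sum_{j\in J\setminus\{a\}}x_j(1-p_{aj})\leq q_a\Delta/\mu+R_a$.
\end{lem}

\begin{proof}
Write $1-p_{aj}=q_a+(p_a-p_{aj})$, use $x_j\leq 1$, and apply Lemma~\ref{lem: deviation} to $A_a$.
\end{proof}

\section{Outlining the main theorem}\label{section: outline}

The bound in Theorem~\ref{THM1} says that $L+R\geq4\mu\nu$. To make the induction close we prove three stronger statements about $A\subseteq S_n$ simultaneously:
\begin{align}
L+\sigma^2R&\geq(1+\sigma)^2\mu\nu &&\text{for all }\sigma\geq0,\tag{I}\label{I}\\
\nu L+\mu R&\geq2\mu\nu,\tag{II}\label{II}\\
L+R&\geq1-(1-2\mu)q_a &&\text{for all $a\in[n]$, provided }\mu\leq1/2.\tag{III}\label{III}
\end{align}
We call $S_n$ \emph{good} if every subset satisfies all three. Taking $\sigma=0$ and $\sigma\to\infty$ in \eqref{I} gives $L,R\geq\mu\nu$. When $0<\mu<1$, taking $\sigma=L/R$ gives
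\begin{equation}\label{eq: optimized}
\frac{\mu\nu}{L}+\frac{\mu\nu}{R}\leq1.
\end{equation}

The next lemma restates the inductive hypothesis so that the lower bound is linear in the density.

\begin{lem}\label{lem: chord}
Let $0<m<1$ and let $\sigma\geq0$ satisfy $\sigma^2(1-m)\leq m$. If a set of density $p\leq m$ satisfies \eqref{I} and \eqref{II} then its boundary weights satisfy
\[
L+\sigma^2\,\frac{p(1-m)}{(1-p)m}\,R\geq(1+\sigma)^2(1-m)p.
\]
\end{lem}

\begin{proof}
We may assume $p>0$. With $\alpha=L/p$ and $\beta=R/(1-p)$ the claim reads
\[
m\alpha+\sigma^2(1-m)\beta\geq(1+\sigma)^2m(1-m).
\]
Suppose $\alpha\geq\beta$. The coefficient of $\alpha$ is at least that of $\beta$, and $\alpha+\beta\geq2$ by \eqref{II}. So the left side is at least $m+\sigma^2(1-m)$, which exceeds the right side by $(m-\sigma(1-m))^2$.

Suppose $\alpha\leq\beta$. Since $p\leq m$, inequality \eqref{eq: optimized} gives
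\[
\frac{1-m}{\alpha}+\frac{m}{\beta}\leq\frac{1-p}{\alpha}+\frac{p}{\beta}\leq1.
\]
By Cauchy--Schwarz the product of $\frac{1-m}{\alpha}+\frac{m}{\beta}$ with the left side of the claim is at least $(1+\sigma)^2m(1-m)$, and the claim follows.
\end{proof}

\begin{lem}\label{lem: first}
Suppose $n\geq2$ and $S_{n-1}$ is good. If $A\subseteq S_n$ has $0<\mu\leq1/2$ and $0\leq\sigma\leq\sqrt{\mu/\nu}$ then
\[
(n-1)\left(L+\sigma^2R-(1+\sigma)^2\mu\nu\right)\geq\frac{\left((1+\sigma)\mu\nu-\sigma\Delta\right)^2}{\mu\nu}.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem: chord} to each low slice with $m=\mu$ and to the complement of each high slice with $m=\nu$. For every $j\in[n]$ this gives
\[
L_j+\sigma^2R_j\geq(1+\sigma)^2\mu\nu(1-x_j)+\sigma^2\omega_jR_j.
\]
Insert these bounds into Lemma~\ref{lem: recursion} with $\lambda=\sigma^2\leq 1$. Use $\sum_{j\in[n]}x_j=\Delta/(\mu\nu)$, the bound $R\geq\Delta$, and Lemma~\ref{lem: exchange} with every $\phi_k=1$. We obtain
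\[
(n-1)(L+\sigma^2R)\geq n(1+\sigma)^2\mu\nu-(1+\sigma)^2\Delta+\frac{\sigma^2\Delta^2}{\mu\nu}+(1-\sigma^2)\Delta,
\]
which rearranges to the claim.
\end{proof}

The rest of the inductive step is the following lemma. Its two parts are Theorems~\ref{thm: second} and~\ref{thm: third} below.

\begin{lem}\label{lem: step}
Suppose $n\geq2$ and $S_{n-1}$ is good. Then every $A\subseteq S_n$ with $0<\mu<1/2$ satisfies \eqref{II} and \eqref{III}.
\end{lem}

\begin{thm}\label{thm: good}
Inequalities \eqref{I}, \eqref{II}, and \eqref{III} hold for every $n\geq1$ and every $A\subseteq S_n$.
\end{thm}

\begin{proof}
They are trivial when $\mu\in\{0,1\}$, which covers $n=1$. Let $n\geq2$, assume $S_{n-1}$ is good, and let $0<\mu<1$.

If $\mu<1/2$ then \eqref{II} and \eqref{III} hold by Lemma~\ref{lem: step}. If $\mu=1/2$ then both say $L+R\geq1$, which follows from Lemma~\ref{lem: first} with $\sigma=1$. If $\mu>1/2$ then \eqref{II} for $A$ is the same as \eqref{II} for the reversal of its complement.

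To prove \eqref{I} we may assume $\mu\leq1/2$. Lemma~\ref{lem: first} covers $\sigma^2\leq\mu/\nu$. Applied to the reversal of $A$ with parameter $1/\sigma$, it covers $\sigma^2\geq\nu/\mu$. For the remaining $\sigma$ the vector $(1,\sigma^2)/(1+\sigma^2)$ is a convex combination of $(\nu,\mu)$ and $(\mu,\nu)$. So \eqref{II} for $A$ and for its reversal give
\[
L+\sigma^2R\geq2(1+\sigma^2)\mu\nu\geq(1+\sigma)^2\mu\nu.\qedhere
\]
\end{proof}

\begin{cor}
Theorem~\ref{THM1} and inequality \eqref{eq: harmonic} hold.
\end{cor}

\begin{proof}
Inequality \eqref{eq: harmonic} is a rescaling of \eqref{eq: optimized}, and the bound in Theorem~\ref{THM1} is \eqref{I} with $\sigma=1$. For $0<\mu\leq1/2$ that bound gives $|\partial A|/|A|\geq4\nu/n\geq2/n$. The ratio equals $2/n$ exactly when $\mu=1/2$ and $L+R=1$. By Lemma~\ref{lem: threshold} this holds for threshold sets of density $1/2$, such as halfspaces, and for their complements.

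Conversely suppose $\mu=1/2$ and $L+R=1$. With $\sigma=1$ the left side of Lemma~\ref{lem: first} vanishes. Hence $\Delta=1/2$, and the exchange inequality used in its proof is an equality. The first fact gives $R\geq1/2$. The same argument for the reversal gives $L\geq1/2$, so $R=1/2$. By Lemma~\ref{lem: exchange} the second fact means that some slice has density $0$ or $1$. After complementing if necessary we have $p_a=1$ for some $a$. Then $p_a-\mu=R$, and $A$ is a threshold set by Lemma~\ref{lem: deviation}.
\end{proof}

The next example shows how far a path-counting argument can go.

\begin{example}\label{ex: paths}
The canonical factorization writes each $v\in S_n$ as a word using $s_i$ at most $n-i$ times. Join $w$ to $wv$ along this word. An edge of type $i$ is then traversed at most $(n-i)\,n!$ times in each direction, and counting paths that leave $A$ gives $L\geq\mu\nu$. This yields the bound of Theorem~\ref{THM1} with $1$ in place of $4$.

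Suppose some system of paths, possibly random, had congestion small enough to give the constant $4$. Then no path in it could cross a minimum bisection twice. Let $n\geq5$ and consider a path from $12345\cdots n$ to $14325\cdots n$. If it crosses each halfspace at most once then it passes through $13245\cdots n$ or $12435\cdots n$. In the first case it crosses twice the bisection defined by requiring that at least two of $1,2,4$ precede $3$. In the second case the same is true with $2,4,5$. So no such system exists.
\end{example}

\section{The second inequality}\label{section: second}

In this section and the next we assume that $n\geq2$, that $S_{n-1}$ is good, and that $A\subseteq S_n$ has $0<\mu<1/2$. We choose $a$ with $p_a$ maximal and write
\[
\lambda=\mu/\nu,\qquad y=1-2\mu=\nu(1-\lambda),\qquad t=p_a,\qquad z=q_a.
\]

Inequality \eqref{II} says that $G:=L+\lambda R-2\mu$ is nonnegative. Set $u=1-\Delta/\nu$, so that
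\[
\sum_{k\in K}x_k=\lambda\sum_{j\in J}x_j=1-u.
\]
For each slice let $\gamma_j=(L_j-p_j)+\lambda(R_j-q_j)$. Since $\sum_j(p_j+\lambda q_j)=2n\mu$ and $(1-\lambda)R\geq(1-\lambda)\Delta=y(1-u)$, Lemma~\ref{lem: recursion} gives
\begin{equation}\label{eq: G}
(n-1)G\geq1-yu+\lambda\kappa+\sum_{j=1}^n\gamma_j.
\end{equation}
We estimate the low and the high slices separately, using the identities $\lambda x_j=\lambda q_j-p_j$ for $j\in J$ and $x_k=p_k-\lambda q_k$ for $k\in K$.

\begin{lem}\label{lem: low}
Let $j\in J$. Then
\begin{enumerate}
\item $\gamma_j\geq\lambda(\omega_jR_j-x_j)$, and
\item $\gamma_j\geq-\lambda x_j(1-p_{ja})$ if $j\neq a$.
\end{enumerate}
\end{lem}

\begin{proof}
Inequalities \eqref{II} and \eqref{III} for $A_j$ can be written as
\begin{align*}
(L_j-p_j)+\frac{p_j}{q_j}(R_j-q_j)&\geq0,\\
(L_j-p_j)+(R_j-q_j)&\geq-(q_j-p_j)(1-p_{ja}).
\end{align*}
The first gives (1) because $\lambda-p_j/q_j=\lambda\omega_j$. We have $p_j/q_j\leq\lambda<1$, so $\gamma_j$ is a convex combination of the two left sides. The weight on the second is $\lambda x_j/(q_j-p_j)$, which gives (2).
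\end{proof}

\begin{lem}\label{lem: high}
Let $k\in K$. There exists $\phi_k\in[0,1]$ such that
\[
h_k:=\gamma_k-\lambda\phi_k\omega_kR_k+(1-u)\phi_kx_k+ux_k
\]
has the following properties.
\begin{enumerate}
\item If $p_k>1/2$ then $h_k\geq(1-\lambda)^2q_k/2$.
\item If $p_k\leq1/2$ then $h_k\geq x_k\min\left(u,\,y(1-x_k)\right)$.
\end{enumerate}
In case (2) we also have $\gamma_k\geq-x_k^2/(1+\sqrt\lambda)^2$.
\end{lem}

\begin{proof}
We drop the subscript $k$ from $p,q,x,\omega,\phi$ and consider three cases.

Suppose $p>1/2$ and take $\phi=1$. Lemma~\ref{lem: chord} for the complement of $A_k$, with $m=1/2$ and $\sigma=\lambda$, gives
\[
h_k=L_k+\lambda^2\frac{q}{p}R_k-2\lambda q\geq\frac{(1+\lambda)^2q}{2}-2\lambda q=\frac{(1-\lambda)^2q}{2}.
\]

Suppose $p\leq1/2$ and $p^2\leq\lambda q^2$, and take $\phi=0$. The inequality $(L_k-p)+\tau(R_k-q)\geq0$ holds for $\tau=p^2/q^2$ by \eqref{I} with $\sigma=p/q$. It holds for $\tau=p/q$ by \eqref{II}. Since $\lambda$ lies between these two values, $\gamma_k\geq0$ and $h_k\geq ux$.

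Finally suppose $p\leq1/2$ and $p^2>\lambda q^2$. Define $\phi$ by $\phi x=p-\lambda q^2/p$. Then $0<\phi\leq1$ because $q\geq p$, and $\lambda(1-\phi\omega)=(\lambda q/p)^2$. Inequality \eqref{I} with $\sigma=\lambda q/p$ gives
\begin{align*}
h_k&\geq\frac{q}{p}(p+\lambda q)^2-p-\lambda q+\phi x+(1-\phi)ux\\
&=\frac{q}{p}\left((p+\lambda q)^2-\lambda\right)+(1-\phi)ux\\
&=\phi x\,y(1-x)+(1-\phi)ux.
\end{align*}
The last line uses $(p+\lambda q)^2-\lambda(p+q)^2=(1-\lambda)(p^2-\lambda q^2)$ and $(1-\lambda)q=y(1-x)$. This proves the bound on $h_k$. Inequality \eqref{I} with $\sigma=\sqrt\lambda$ gives $\gamma_k\geq-(p-\sqrt\lambda\,q)^2$. The bound on $\gamma_k$ follows because
\[
0<(1+\sqrt\lambda)(p-\sqrt\lambda\,q)=x+\sqrt\lambda\,(p-q)\leq x.\qedhere
\]
\end{proof}

The exchange inequality now proves \eqref{II} unless the densest slice dominates the other high slices. In that case we use \eqref{III} for the low slices instead.

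\begin{thm}\label{thm: second}
The set $A$ satisfies \eqref{II}.
\end{thm}

\begin{proof}
Lemma~\ref{lem: first} with $\sigma=\lambda$ gives $L+\lambda^2R\geq\lambda$. If $R\geq\nu$ then $L+\lambda R\geq\lambda+\lambda(1-\lambda)\nu=2\mu$ as desired. So we may assume $R<\nu$, and then $u>0$ by Lemma~\ref{lem: deviation}. In particular every $h_k$ is nonnegative.

Insert Lemma~\ref{lem: low}(1) into \eqref{eq: G} and apply Lemma~\ref{lem: exchange} with the numbers $\phi_k$ of Lemma~\ref{lem: high}. Since $\lambda\Delta/\mu=1-u$ we get
\[
(n-1)G\geq1-yu-(1-u)+\sum_{k\in K}(h_k-ux_k)=\sum_{k\in K}h_k-u(y-u).
\]
We are done if $u\geq y$, so assume $u<y$. Then $\Delta>0$ and $a\in K$. Let $K'=K\setminus\{a\}$ and $x'=\sum_{K'}x_k$. Each $k\in K'$ has $x_k\leq x_a$ and hence $x_k\leq1/2$.
\begin{itemize}
\item Suppose some $k\in K'$ has $p_k>1/2$. Since $q_k\geq\nu/2$ we have $h_k\geq y^2/(4\nu)\geq u(y-u)$, so $G\geq0$.
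\item Suppose $p_k\leq1/2$ for all $k\in K'$, and $x'\geq y-u$. If $u\leq y(1-x_k)$ then $h_k\geq ux_k$. Otherwise $yx_k>y-u$, and $h_k\geq yx_k(1-x_k)\geq u(y-u)$ because $x_k\leq1-u$. In either event $\sum_{K'}h_k\geq u(y-u)$, so $G\geq0$.
\end{itemize}

It remains to treat the case in which $p_k\leq1/2$ for all $k\in K'$ and $x'<y-u$. Here $x_a=1-u-x'>2\mu$. Lemma~\ref{lem: low}(2), the bound on $\kappa$ in Lemma~\ref{lem: recursion}, and Lemma~\ref{lem: star} give
\[
\lambda\kappa+\sum_{j\in J}\gamma_j\geq-\lambda\sum_{j\in J}x_j(1-p_{aj})\geq-z(1-u)-\lambda R_a.
\]
Since $L_a\geq tz$ we also have $\gamma_a-\lambda R_a\geq-t^2-\lambda z$. Substitute these bounds into \eqref{eq: G} and use $u=z/\nu-x'$:
\begin{align*}
(n-1)G&\geq1-yu-z(1-u)-t^2-\lambda z+\sum_{k\in K'}\gamma_k\\
&=\lambda z^2+x'(y-z)+\sum_{k\in K'}\gamma_k.
\end{align*}
Now $z\geq\nu x'$, so the first two terms add up to at least $x'(y-\nu z)$. Moreover $z=\nu(1-x_a)$ and $\mu<\nu x_a$, so $y-\nu z=\nu^2x_a-\mu^2\geq\nu yx_a$. Put $b=2\sqrt{\mu\nu}$ and note that $\nu(1+\sqrt\lambda)^2=1+b$. The last assertion of Lemma~\ref{lem: high} yields
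\[
(n-1)G\geq\nu\sum_{k\in K'}x_k\left(yx_a-\frac{x_k}{1+b}\right).
\]

It therefore suffices to show $x_k\leq(1+b)yx_a$ for $k\in K'$. Because $p_k\leq1/2$ we have $x_k\leq y/(2\nu)\leq yx_a/b^2$, which settles the case $b^2(1+b)\geq1$. If $b^2(1+b)<1$ then $y^2=1-b^2$ gives
\[
y^2(1+b)^2=1+2b-2b^3-b^4\geq1+2b\left(1-b^2(1+b)\right)\geq1,
\]
and $x_k\leq x_a\leq(1+b)yx_a$.
\end{proof}

\section{The third inequality}\label{section: third}

We keep the assumptions and the notation $y,a,t,z$ of Section~\ref{section: second}. The following theorem completes the proof of Lemma~\ref{lem: step}. Its proof compares every slice with the densest one.

\begin{thm}\label{thm: third}
The set $A$ satisfies \eqref{III}.
\end{thm}

\begin{proof}
Put $D=1-L-R$ and $D_j=1-L_j-R_j$. Since $z$ is the smallest of the $q_j$, it is enough to prove $D\leq yz$. Theorem~\ref{thm: second} says that $D\leq y(1-R/\nu)$, so we are done if $R\geq\nu t$. By Lemma~\ref{lem: deviation} we may thus assume
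\begin{equation}\label{eq: small deviation}
\Delta<\nu t.
\end{equation}

Let $j\neq a$. If $p_j\leq1/2$ then \eqref{III} for $A_j$ gives
\[
D_j\leq(1-2p_j)(1-p_{ja})\leq(1-2p_j)(1-p_{aj})+|p_{aj}-p_{ja}|.
\]
The coefficient $1-2p_j$ equals $y+2\mu x_j$ if $j\in J$ and is at most $y$ if $j\in K$. If $p_j>1/2$ then \eqref{I} for $A_j$ with $\sigma=1$ gives $D_j\leq(2p_j-1)^2$. Set
\[
\Lambda=2\mu\sum_{j\in J\setminus\{a\}}x_j(1-p_{aj}),\qquad\varepsilon=\sum_{j\neq a}\left((2p_j-1)_+\right)^2.
\]
Lemma~\ref{lem: recursion} with coefficient $1$ reads $(n-1)D=\sum_{j\neq a}D_j-\kappa-(L_a+R_a)$. Because $\sum_{j\neq a}(1-p_{aj})=(n-1)z$, we conclude that
\[
(n-1)(D-yz)\leq\Lambda+\varepsilon-(L_a+R_a).
\]
We must show that the right side is at most zero. Lemma~\ref{lem: star} and the trivial bound $1-p_{aj}\leq1$ give
\begin{equation}\label{eq: Lambda}
\Lambda\leq2\Delta z+2\mu R_a\qquad\text{and}\qquad\Lambda\leq2\Delta.
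\end{equation}

First suppose $\varepsilon=0$. Since $L_a,R_a\geq tz$, inequality \eqref{eq: small deviation} gives
\[
L_a+R_a-2\mu R_a=L_a+yR_a\geq2\nu tz\geq2\Delta z,
\]
so $L_a+R_a\geq\Lambda$.

Now suppose $\varepsilon>0$. Then $t>1/2$. By \eqref{eq: small deviation} we have $\sum_{j\neq a}(p_j-\mu)_+<\mu z\leq z/2$. Since $2p_j-1=2(p_j-\mu)-y$, it follows that
\[
y<z<1/2\qquad\text{and}\qquad\varepsilon\leq(z-y)^2.
\]
Let $\rho=1-z/t$, so that $0<\rho<1-y=2\mu$. Inequality \eqref{II} for the complement of $A_a$ gives $L_a+R_a\geq2z+\rho R_a$. Averaging the two bounds in \eqref{eq: Lambda} with weight $\rho/(2\mu)$ on the first, and then using \eqref{eq: small deviation}, we get
\[
\Lambda\leq\rho R_a+\frac{\Delta}{\mu}(2z-y)\leq\rho R_a+\frac{1+y}{1-y}(1-z)(2z-y).
\]
Therefore
\begin{align*}
(1-y)(L_a+R_a-\Lambda)&\geq2z(1-y)-(1+y)(1-z)(2z-y)\\
&=(z-y)^2+y(1-z)(1-2z)+z(z-y^2).
\end{align*}
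The last two terms are nonnegative, so $L_a+R_a-\Lambda\geq(z-y)^2\geq\varepsilon$.
\end{proof}

\section{Open Questions}\label{section: questions}

Theorem~\ref{THM1} solves the edge-isoperimetric problem for $\Pi_n$ at size $n!/2$ but not at every size. Threshold sets of any size have $(n-1)!$ boundary edges, and our lower bound is at least $\frac89(n-1)!$ for densities between $1/3$ and $2/3$. Sparser sets can do better than threshold sets. For example, the permutations in which $1$ and $2$ both precede $3$ and $4$ have density $1/6$ and $\frac23(n-1)!$ boundary edges.

\begin{question}
Is $|\partial A|\geq(n-1)!$ whenever $n!/3\leq|A|\leq2\,n!/3$?
\end{question}

Let $W$ be a finite irreducible Coxeter group of rank $r$ and Coxeter number $h$. Its Cayley graph has $r|W|/2$ edges, each of which crosses exactly one of the $rh/2$ reflecting hyperplanes. Some hyperplane therefore bisects the graph while cutting at most $|W|/h$ edges. Theorem~\ref{THM1} says that this is optimal in type $A$, where $h=n$.

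\begin{question}
For which $W$ is the edge-isoperimetric constant of the Cayley graph equal to $2/h$?
\end{question}

\end{document}
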